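\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{The Minkowski inequality without star-shapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

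\begin{document}

\begin{abstract}
To an arbitrary smooth bounded domain in $\R^{n+1}$, $n\geq3$, we attach a convex regularized distance function by transporting the boundary area to the unit sphere. We estimate its Hessian by the total mean curvature, using an obstacle problem on a ring. This gives the sharp Minkowski inequality, with equality only for balls, whenever the mean curvature of the boundary is everywhere at least $\e_n$ times its average. Here $\e_n<1$ and $\e_n\sim(\log n)/n$. Nothing else is assumed about the shape or the topology. For all $k$-convex hypersurfaces, we also prove the sharp quermassintegral inequalities with the $L^q$ norm of $\s_k$ in place of its $L^1$ norm, for every $q>1$ and all sufficiently large $n$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Sharp inequalities between curvature integrals are usually proved by deforming a domain to a ball, either along a flow or along the level sets of a solution of a degenerate elliptic equation. For a general domain such a deformation jumps over part of the boundary, and the area of that part is lost. For this reason the Minkowski inequality
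\be\label{mink}
\int_\Sigma H\geq n|\mS^n|^{\frac1n}|\Sigma|^{\frac{n-1}{n}},\qquad \Sigma=\p\Omega,\quad\Omega\subset\R^{n+1},
\ee
is still a conjecture for mean convex domains when $n\geq3$ (see \cite{Tru94, GL09} and \cite[Conjecture 9]{CEK}). The same is true of its analogues for $\s_k$ on $k$-convex domains.

Guan and Li \cite{GL09} proved these inequalities for star-shaped domains. Huisken proved \eqref{mink} for outward minimizing domains (see \cite{FS14, AFM22}). For other domains his argument yields only the area of the outward minimizing hull. Xiao \cite{Xiao22} obtained a generalized Minkowski inequality from a degenerate Hessian equation, with barriers built from a regularized distance. Cao and Xiao \cite{CX26} carried that distance over to rings in space forms. Both constructions need star-shaped boundaries. Spiral-star-shaped domains, axisymmetric hypersurfaces and $(n-1)$-convex spheres are treated in \cite{Li26, SW26, LL26b}. Transport and ABP arguments need no such global hypothesis. However, they give a nonsharp constant for closed hypersurfaces \cite{Cas10, CW13, Bre21}, or the volume in place of the area \cite{CW14, Qiu15}.

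Very recently, Li and Li \cite{LL26a} and Fogagnolo and Mazzieri \cite{FM26} settled the case $n=2$. Their proofs bound the circumradius by the total mean curvature, and no such bound holds for $n\geq 3$.

Our aim is to prove \eqref{mink} in every dimension under a hypothesis on the function $H$ alone. We replace the radial regularized distance of \cite{Xiao22, CX26} by one that exists for every domain.

Throughout, $n\geq3$ and $\Omega\subset\R^{n+1}$ is a nonempty bounded open set with smooth boundary $\Sigma$. We write $\nu$ for the outer unit normal, $h=d\nu$ for the second fundamental form, $\ka$ for the vector of principal curvatures, and $H=\tr h$.

\begin{definition}
The {\it\textbf{area radius}} of $\Sigma$ is the number $r>0$ with $|\Sigma|=|\mS^n|r^n$. We also set
\[L_n:=\frac{n}{n-1}+\log(n-1).\]
\end{definition}
Note that $L_n<n$, and that the right-hand side of \eqref{mink} equals $n|\Sigma|/r$. Our main result has no curvature hypothesis.

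\begin{theorem}\label{thm1}
Every smooth bounded open set $\Omega\subset\R^{n+1}$ satisfies
\be\label{main}
\int_\Sigma\max\Big\{|H|,\frac{L_n}{r}\Big\}\geq n|\mS^n|^{\frac1n}|\Sigma|^{\frac{n-1}{n}}.
\ee
Equality holds if and only if $\Omega$ is a ball.
\end{theorem}

\begin{corollary}\label{cor1}
Suppose that
\be\label{hyp}
\min_\Sigma H\geq\frac{L_n}{n}\cdot\frac1{|\Sigma|}\int_\Sigma H.
\ee
Then the Minkowski inequality \eqref{mink} holds, with equality if and only if $\Omega$ is a ball.
\end{corollary}

The domain need not be star-shaped, outward minimizing or connected, and there is no restriction on the individual principal curvatures. The factor $L_n/n$ is about $0.73$, $0.33$ and $0.056$ for $n=3$, $10$ and $100$, and it tends to zero. The full conjecture is Corollary \ref{cor1} with this factor replaced by zero, and we do not prove it.

We turn to the higher order curvatures. Let $\s_j$ be the $j$-th elementary symmetric function, let $E_j=\s_j/\binom nj$, and let
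\[\Gamma_k=\{\ka\in\R^n:\s_j(\ka)>0,\ j=1,\dots,k\}.\]
A hypersurface is {\it\textbf{$k$-convex}} if $\ka\in\bar\Gamma_k$ at every point. We abbreviate $\av{f}:=|\mS^n|^{-1}\int_\Sigma f$.

\begin{theorem}\label{thm2}
Let $k\geq1$, $q>1$ and
\be\label{dim}
n\geq\max\Big\{kq,\ \frac{10k^2q}{q-1}\log(2n+2)\Big\}.
\ee
Then every closed connected $k$-convex hypersurface $\Sigma\subset\R^{n+1}$ satisfies
\be\label{af}
\av{E_k^q}\geq\av{E_l}^{\frac{n-kq}{n-l}}\qquad\mbox{for }0\leq l\leq k-1.
\ee
Equality holds if and only if $\Sigma$ is a round sphere.
\end{theorem}

For $q=n/k$, \eqref{af} is the classical consequence of the surjectivity of the Gauss map. For $q=1$ it is the conjectured quermassintegral inequality, which Theorem \ref{thm2} does not reach. For fixed $k$, condition \eqref{dim} allows $q=1+O(n^{-1}\log n)$.

Optimal transport from a submanifold goes back to \cite{GM00, Cas10}; see also \cite{CW13, BE23}. The degenerate limit in Section \ref{sec-con} is in the spirit of the $p$-harmonic approximation in \cite{Mos07, AFM22}. What is new in the proof of Theorem \ref{thm1} is an estimate along each transport ray (Proposition \ref{prop1}), and the way it combines with the first variation of area (Lemma \ref{lem-alg}). Theorem \ref{thm2} uses Brendle's ABP argument \cite{Bre21} with a divergence-free positive tensor, an idea related to \cite{Ser18}.

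\section{Hessian of the transport potentials}\label{sec-hess}
In this section and the next we assume $|\Sigma|=|\mS^n|$. We use Kantorovich duality for a continuous cost on compact spaces \cite[Theorem 5.10]{Vil09}. It provides continuous functions $u$ on $\Sigma$ and $v$ on $\mS^n$ with
\be\label{conj}
u(p)=\max_{\xi\in\mS^n}\big(p\cdot\xi-v(\xi)\big),\qquad v(\xi)=\max_{p\in\Sigma}\big(p\cdot\xi-u(p)\big).
\ee
It also provides a measure $\pi$ on $\Sigma\times\mS^n$, whose marginals are the two area measures, concentrated on
\[Z:=\{(p,\xi):u(p)+v(\xi)=p\cdot\xi\}.\]
By \eqref{conj}, $u$ and $v$ are Lipschitz and semiconvex. By Alexandrov's theorem they have second order expansions almost everywhere, and $\nabla^2u$, $\nabla^2v$ will denote the pointwise Hessians. The singular part of the distributional Laplacian of $u$ is nonnegative, so
\be\label{lap}
\int_\Sigma\tr\nabla^2u\leq0.
\ee
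For $\xi\in\mS^n$ we set
\[t(\xi):=\max\{u(p):(p,\xi)\in Z\}.\]
This function is well defined by \eqref{conj}, and it is upper semicontinuous. Where $v$ has a second order expansion, we put
\[R_\xi(t):=\nabla^2v(\xi)+(v(\xi)+t)I,\qquad R_\xi:=R_\xi(t(\xi)).\]

The function $u(p)+v(\xi)-p\cdot\xi$ is nonnegative and vanishes on $Z$. Differentiating in $\xi$, we find for almost every $\xi$ and every $p$ with $(p,\xi)\in Z$ that
\be\label{first}
p=\nabla v(\xi)+(v(\xi)+u(p))\xi,\qquad 0\leq R_\xi(u(p))\leq R_\xi.
\ee
For $\pi$-almost every $(p,\xi)$ we may differentiate in both variables. Let
\[w:=\xi\cdot\nu(p),\qquad S:=\nabla^2u(p)+wh(p).\]
Then $\nabla u(p)=\xi-w\nu$, and
\be\label{block}
S(a,a)-2\,a\cdot b+R_\xi(b,b)\geq0\qquad\mbox{for all }a\in T_p\Sigma,\ b\in\xi^\perp.
\ee

\begin{lemma}\label{lem-alg}
Whenever \eqref{block} holds, we have
\be\label{alg}
(n-1)\tr S+\s_{n-1}(R_\xi)+(n-1)L_n(1-|w|)\geq n^2.
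\ee
Equality implies $|w|=1$ and $S=I$.
\end{lemma}
\begin{proof}
We first show that
\be\label{alg1}
(n-1)\tr S+\s_{n-1}(R_\xi)\geq n^2|w|+n(n-1)^{1-\frac1n}(1-|w|).
\ee
Adding a small multiple of $I$ to $R_\xi$ preserves \eqref{block}. So we may assume that its eigenvalues satisfy $0<r_1\leq\dots\leq r_n$. Extend $R_\xi^{-1}$ by zero in the direction $\xi$. Minimizing \eqref{block} over $b$ gives $S(a,a)\geq R_\xi^{-1}(a,a)$. Hence
\[\tr S\geq\tr R_\xi^{-1}-R_\xi^{-1}(\nu,\nu)\geq\frac{w^2}{r_1}+\sum_{i\geq2}\frac1{r_i}.\]
Let $P=r_2\cdots r_n$ and $g=r_1P$, so that $\s_{n-1}(R_\xi)=P+g\sum_{i\geq2}r_i^{-1}$. Let $G(x,y)=x^{1-\frac1n}y^{\frac1n}$. The arithmetic-geometric mean inequality gives
\[
\begin{aligned}
(n-1)\tr S+\s_{n-1}(R_\xi)&\geq\sum_{i\geq2}\frac{n-1+g}{r_i}+P\Big(1+\frac{(n-1)w^2}{g}\Big)\\
&\geq nG\Big(n-1+g,\ 1+\frac{(n-1)w^2}{g}\Big).
\end{aligned}
\]
If $w=0$, \eqref{alg1} follows. Otherwise put $z=g/|w|$. The argument of $G$ is then
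\[|w|\Big(n-1+z,\ 1+\frac{n-1}{z}\Big)+(1-|w|)(n-1,\ 1).\]
Since $G$ is concave and
\[G\Big(n-1+z,\ 1+\frac{n-1}{z}\Big)\geq G\big(nz^{\frac1n},\ nz^{-\frac{n-1}n}\big)=n,\]
we obtain \eqref{alg1}.

Next, $(n-1)^{-1/n}>1-\frac1n\log(n-1)$. Therefore $n^2-n(n-1)^{1-\frac1n}<(n-1)L_n$, and \eqref{alg} holds, strictly if $|w|<1$. If $|w|=1$, then \eqref{block} forces $R_\xi>0$. Equality in the steps above then gives $S=R_\xi^{-1}$, $g=1$, and $r_i=1/P$ for all $i$. Thus $S=I$.
\end{proof}

\section{A convex regularized distance function}\label{sec-rdf}

\subsection{Transport rays}
We extend $u$ to $\R^{n+1}$ by
\[\varphi(x):=\max_{\xi\in\mS^n}\big(x\cdot\xi-v(\xi)\big).\]
This function is convex and $1$-Lipschitz. If $(p,\xi)\in Z$, then for all $s\geq0$
\be\label{ray}
\varphi(p+s\xi)=u(p)+s,\qquad\xi\in\p\varphi(p+s\xi).
\ee
Let $T_0=\max_\Sigma u$ and $K_T=\{\varphi\leq T\}$. For $T\geq T_0$ the set $K_T$ is a convex body containing $\bar\Omega$. By \eqref{ray} its support function is $v+T$. Hence $K_T$ is a parallel body of $K_{T_0}$, and
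\be\label{dist}
\varphi=T_0+\dist(\cdot,K_{T_0})\qquad\mbox{outside }K_{T_0}.
\ee
For almost every $\xi$ we define
\[x(\xi,t):=\nabla v(\xi)+(v(\xi)+t)\xi,\qquad t\geq t(\xi).\]
By \eqref{first} and \eqref{ray}, this is a unit speed ray which starts on $\Sigma$, and $\varphi(x(\xi,t))=t$.

\subsection{The regularization and its Hessian}
Fix $\delta>0$ and consider the Moreau envelope
\[\psi(x):=\frac\delta2+\min_y\Big(\varphi(y)+\frac{|x-y|^2}{2\delta}\Big).\]
It is convex and of class $C^{1,1}$, with $|D\psi|\leq1$ and $\varphi\leq\psi\leq\varphi+\delta/2$. Unlike the function in \cite{CX26}, it regularizes the distance to a convex body determined by $\Sigma$, and not the distance to $\Sigma$ itself.

If $\xi$ is a unit vector in $\p\varphi(x-\delta\xi)$, then the minimum is attained at $y=x-\delta\xi$. In this case
\be\label{same}
\psi(x)=\varphi(x),\qquad D\psi(x)=\xi.
\ee
This applies to $x=x(\xi,t)$ for $t\geq t(\xi)+\delta$. By \eqref{dist} it also applies whenever $\varphi(x)\geq T_0+\delta$. So for $T\geq T_0+2\delta$ we have $K_T=\{\psi\leq T\}$, the boundary $\p K_T$ is of class $C^{1,1}$, and $D\psi$ is its outer unit normal.

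\begin{lemma}\label{lem-ray}
For every Borel set $B\subset\R^{n+1}$,
\[\int_B\Delta\psi\,dx\geq\int_{\mS^n}\s_{n-1}(R_\xi)\,\big|\{t>t(\xi)+\delta:x(\xi,t)\in B\}\big|\,d\xi.\]
\end{lemma}
\begin{proof}
Up to a null set, $\mS^n$ is a countable disjoint union of Borel sets on which $\nabla v$ is Lipschitz, with approximate covariant derivative $\nabla^2v$. We apply the area formula to $x(\xi,t)$ over each of them, for $t>t(\xi)+\delta$. The map is injective by \eqref{same}. Its differential sends $b\in\xi^\perp$ to $R_\xi(t)b$ and $\p_t$ to $\xi$. So its Jacobian is $\det R_\xi(t)\geq\delta^n$, and preimages of null sets are null.

We may therefore differentiate $D\psi(x(\xi,t))=\xi$ almost everywhere. This gives
\[D^2\psi=\begin{bmatrix}R_\xi(t)^{-1}&0\\0&0\end{bmatrix}\quad\mbox{on }\xi^\perp\oplus\R\xi.\]
Thus $\Delta\psi\,\det R_\xi(t)=\s_{n-1}(R_\xi(t))\geq\s_{n-1}(R_\xi)$. Since $\Delta\psi\geq0$ on the rest of $B$, the lemma follows.
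\end{proof}

\section{Application}\label{app}
The theorems rest on two estimates, both of which are proved in Section \ref{sec-con}.

\begin{proposition}\label{prop1}
In the setting of Section \ref{sec-hess}, with $H^+=\max\{H,0\}$,
\[\int_{\mS^n}\s_{n-1}(R_\xi)\,d\xi\leq\int_\Sigma H^+.\]
\end{proposition}

\begin{proposition}\label{prop2}
Let $1\leq j\leq n$, and let $\Sigma$ be closed, connected and $j$-convex. Put
\[\eta=\frac1{2n+2},\qquad\gamma=\frac{1+(1-\eta)(j-1)}{n},\qquad\beta_i=\binom{j-1}{i}\eta^i(1-\eta)^{j-1-i},\]
\[b=\sum_{i=0}^{j-1}\beta_iE_{j-i},\qquad e=\sum_{i=0}^{j-1}\beta_iE_{j-1-i},\qquad\omega=\max\big\{b^\gamma e^{1-\gamma},\ \eta^{\frac j{n-1}}e\big\}.\]
If $\av b\leq1$, then $\av\omega\leq\av b$.
\end{proposition}

\begin{remark}
Proposition \ref{prop1} involves only the last point of $\Sigma$ on each ray, but it is insensitive to the angle at which the ray crosses $\Sigma$. Inequality \eqref{lap} counts all of $\Sigma$, but it degenerates at grazing angles. We add the two with weights $1$ and $n-1$.
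\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\it The inequality.} Scale so that $r=1$, and let $\tilde H=\max\{|H|,L_n\}$. Then $\tilde H\geq wH+L_n(1-|w|)$. By \eqref{lap} we have $\int\tr S\,d\pi\leq\int wH\,d\pi$. Hence
\[\int_\Sigma\tilde H\geq\int\big(\tr S+L_n(1-|w|)\big)\,d\pi.\]
By Proposition \ref{prop1},
\[\int_\Sigma\tilde H\geq\int\s_{n-1}(R_\xi)\,d\pi.\]
We add $n-1$ times the first inequality to the second and apply Lemma \ref{lem-alg}. This gives $n\int_\Sigma\tilde H\geq n^2|\mS^n|$, which is \eqref{main}.

{\it The case of equality.} Balls give equality because $L_n<n$. Conversely, if equality holds, then $|w|=1$ and $S=I$ hold $\pi$-almost everywhere. So $\nabla u=0$ almost everywhere, and $u$ is locally constant. Then $S=wh$, and therefore $h=\pm I$. Each component of $\Sigma$ is a unit sphere, and there is only one since $|\Sigma|=|\mS^n|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
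Scale so that $r=1$ and write $\int_\Sigma H=\lambda n|\Sigma|$. By \eqref{hyp} we have $\lambda n\geq\min H\geq\lambda L_n$, so $\lambda\geq0$. Suppose $\lambda\leq1$. Then $\max\{|H|,L_n\}\leq H+(1-\lambda)L_n$, and \eqref{main} gives $n\leq\lambda n+(1-\lambda)L_n$. As $L_n<n$, we get $\lambda=1$ and equality in \eqref{main}. So $\Omega$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\it Normalization.} Let $a_j=\av{E_j}$, $q'=q/(q-1)$ and $\ell=\log(2n+2)$. Condition \eqref{dim} implies $n\geq46$, $\ell\geq9/2$ and $k/n\leq1/45$. Inequality \eqref{af} is scale invariant, and spheres give equality. We scale so that $\max_{0\leq j\leq k-1}a_j=1$. The right-hand side of \eqref{af} is then at most $1$. So it suffices to assume $\av{E_k^q}\leq1$ and to prove that $\Sigma$ is a sphere. By H\"older's inequality,
\be\label{holder}
a_k\leq\av{E_k^q}^{1/q}a_0^{1/q'}\leq1.
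\ee
We set $D=1-a_k$.

{\it Lower moments.} Let $z=E_k^{1/k}$ and $0\leq s\leq k$. Interpolating between the exponents $s$ and $kq$ gives $a_k\leq\av{z^s}^{(kq-k)/(kq-s)}$. Hence
\[\av{z^s}\geq a_k^{q'}\geq1-q'D.\]
By Maclaurin's inequality $E_i\geq z^i$. Therefore
\be\label{close}
1-q'D\leq a_i\leq1\qquad\mbox{for }0\leq i\leq k.
\ee
Fix $1\leq j\leq k$, and use the notation of Proposition \ref{prop2}. Then $\av b\leq1$ and $\av e\leq1$. The Cauchy--Schwarz inequality gives $\sqrt{be}\geq\sum_i\beta_iz^{j-i-1/2}$. It follows that
\be\label{hell}
\big\langle(\sqrt b-\sqrt e)^2\big\rangle\leq2q'D.
\ee

{\it Consecutive integrals.} Let $\e=2j\ell/n$. We claim that
\be\label{omega}
\omega\geq e+\gamma(b-e)-\e(\sqrt b-\sqrt e)^2.
\ee
Note that $e>0$, and put $s=\sqrt{b/e}$. If $s\geq1/4$, then
\[\frac\omega e\geq s^{2\gamma}\geq1+2\gamma\Big(1-\frac1s\Big)=1+\gamma(s^2-1)-\gamma\Big(1+\frac2s\Big)(s-1)^2,\]
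and $\gamma(1+2/s)\leq9j/n\leq\e$. If $s\leq1/4$, the right-hand side of \eqref{omega} is at most $(1-\frac9{16}\e)e$, while
\[\eta^{\frac j{n-1}}\geq1-\frac{j\ell}{n-1}\geq1-\frac9{16}\e.\]
This proves the claim.

Proposition \ref{prop2}, \eqref{hell} and \eqref{omega} give $(1-\gamma)\av{e-b}\leq2\e q'D$. On the other hand, \eqref{close} gives
\[\av{e-b}\geq\beta_0(a_{j-1}-a_j)-(1-\beta_0)q'D.\]
Since $1-\beta_0\leq j/(2n)$ and $\gamma\leq j/n\leq1/45$, we conclude that
\[a_{j-1}-a_j\leq\frac{5j\ell}{n}\,q'D.\]

{\it Conclusion.} Choose $i\leq k-1$ with $a_i=1$, and sum over $i<j\leq k$. By \eqref{dim},
\[D\leq\frac{5k^2\ell q'}{n}D\leq\frac D2.\]
So $D=0$, and equality holds in \eqref{holder}. Thus $a_0=1$ and $E_k\equiv1$. The Gauss map sends $\{h\geq0\}$ onto $\mS^n$, so
\[|\mS^n|\leq\int_{\{h\geq0\}}E_n\leq\int_{\{h\geq0\}}E_k^{n/k}\leq|\Sigma|=|\mS^n|.\]
Hence $h\geq0$ and $E_n=E_k=1$ everywhere. Since $k<n$, this forces $h=I$.
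\end{proof}

\section{Construction of comparison functions}\label{sec-con}
It remains to prove Propositions \ref{prop1} and \ref{prop2}. We begin with an algebraic lemma needed for the second one. We write $(\ka|i)$ for $\ka$ with its $i$-th entry removed.

\begin{lemma}\label{lem-det}
For $1\leq j\leq n$ and $\ka\in\Gamma_j$,
\[\prod_{i=1}^n\frac{\s_{j-1}(\ka|i)}{\binom{n-1}{j-1}}\geq E_{j-1}(\ka)^{n-j}E_j(\ka)^{j-1}.\]
\end{lemma}
\begin{proof}
Let $Q_{n,j}=\s_{j-1}^{j-n}\s_j^{1-j}\prod_i\s_{j-1}(\ka|i)$. Its value on the diagonal is
\[c_{n,j}=\binom{n-1}{j-1}\frac{(n-j+1)^{n-j}j^{j-1}}{n^{n-1}}.\]
We prove $Q_{n,j}\geq c_{n,j}$ by induction on $j$, for all $n\geq j$. The case $j=1$ is trivial. For $j\geq2$ we have
\be\label{cnj}
\frac{c_{n,j}}{c_{n-1,j-1}}=\Big(1+\frac1{j-1}\Big)^{j-1}\Big(1+\frac1{n-1}\Big)^{-(n-1)}\leq1.
\ee
Recall that $F=\s_j/\s_{j-1}$ is concave and strictly increasing in each variable on $\Gamma_j$. By the Newton--Maclaurin inequalities, $\{\ka\in\Gamma_j:F\geq\lambda\}$ is closed in $\R^n$ for $\lambda>0$.

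Suppose $Q_{n,j}(\ka^0)<c_{n,j}$, and let $\lambda=F(\ka^0)$. Among the points of $\Gamma_j$ with $F=\lambda$ and $Q_{n,j}\leq Q_{n,j}(\ka^0)$, choose $\ka$ minimizing $\sum_i\exp\ka_i$. It is not on the diagonal, so we may assume $\ka_1>\ka_2$.

Fix $\ka_3,\dots,\ka_n$. By concavity and monotonicity, the level set $F=\lambda$ in the first two variables contains a point $(\mu,\mu)$ with $\mu\leq(\ka_1+\ka_2)/2$. It also contains a decreasing graph $(x,y(x))$, $x\geq\mu$, which starts at $(\mu,\mu)$ and passes through $(\ka_1,\ka_2)$. Along this graph, $\ka'=(y(x),\ka_3,\dots,\ka_n)$ lies in $\Gamma_{j-1}$. Letting the first variable increase to infinity in $F$ shows that $\s_{j-1}(\ka')/\s_{j-2}(\ka')\geq\lambda$. So $\ka'$ converges to some $\ka'_\infty\in\Gamma_{j-1}$ as $x\to\infty$. By the induction hypothesis and \eqref{cnj},
\be\label{end}
\lim_{x\to\infty}Q_{n,j}=Q_{n-1,j-1}(\ka'_\infty)\geq c_{n,j}.
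\ee

Now use the coordinates $(x+y,xy)$. In them the functions $\s_j$, $\s_{j-1}$, $\s_{j-1}(\ka|i)$ for $i\geq3$, and the product $\s_{j-1}(\ka|1)\s_{j-1}(\ka|2)$ are all affine. So the graph is mapped injectively into a line. On it, $Q_{n,j}^{1/(n-1)}$ is a constant times the geometric mean of $n-1$ positive affine functions, divided by a positive affine function. Hence $Q_{n,j}$ is quasiconcave along the graph.

In view of \eqref{end}, replacing $(\ka_1,\ka_2)$ by $(\mu,\mu)$ does not increase $Q_{n,j}$. But it decreases $\sum_i\exp\ka_i$, which is a contradiction.
\end{proof}

\subsection{An obstacle problem on a ring}
We return to the setting of Section \ref{sec-rdf}. Let $d=\dist(\cdot,\Omega)$. Choose $\delta<1/4$ so small that $d$ is smooth on $\{0<d\leq3\delta\}$. For $i=1,2$ set
\[A_i=\{d\leq i\delta\},\qquad T_i=T_0+2+i\delta,\qquad\M_i=\operatorname{int}K_{T_i}\setminus A_i.\]
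Note that $\psi\leq T_i-1$ on $A_i$.

Let $m>1+|\min\psi|$ be a large parameter. Choose a smooth concave function $\alpha$ on $[0,\infty)$ with
\[\alpha(s)=s\ \mbox{ for }s\leq1,\qquad\alpha'\geq m^{-2},\qquad\alpha(s)\leq1+m^{-2}s,\]
and let $V(z)=\alpha(|z|)z/|z|$. Then $DV$ is symmetric and $m^{-2}I\leq DV\leq I$. Moreover $V(D\psi)=D\psi$.

Let $f_i$ solve the obstacle problem for the operator $\dv V(Df)$ on $\M_i$ with upper obstacle $\psi$:
\be\label{obst}
\left\{\begin{aligned}
f_i\leq\psi,\quad\dv V(Df_i)&=\mathbf 1_{\{f_i=\psi\}}\Delta\psi&&\mbox{a.e. in }\M_i,\\
f_i&=T_i&&\mbox{on }\p K_{T_i},\\
f_i&=-m&&\mbox{on }\p A_i.
\end{aligned}\right.
\ee
We use the classical fact that $f_i\in C^1(\bar\M_i)\cap W^{2,2}_{\rm loc}(\M_i)$. Indeed, the Lewy--Stampacchia penalization gives $0\leq\dv V(Df_i)\leq\Delta\psi\in L^\infty$ \cite[Chapter IV]{KS80}. The operator is smooth and uniformly elliptic, so the interior $W^{2,2}$ estimate and the global H\"older estimate for the gradient \cite{Lie88} apply. The equation in \eqref{obst} follows because $D^2f_i=D^2\psi$ almost everywhere on $\{f_i=\psi\}$.

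We also need the comparison principle. Suppose that $g\leq\psi$ is Lipschitz, that $\dv V(Dg)\geq0$ weakly in $\M_i$, and that $g\leq f_i$ on $\p\M_i$. Then
\be\label{comp}
g\leq f_i\quad\mbox{in }\M_i.
\ee
To see this, test both equations with $(g-f_i)^+$, which vanishes on $\{f_i=\psi\}$.

In particular $f_i\geq-m$. We extend $f_i$ by $-m$ on $A_i$. The flux of $V(Df_i)$ out of $A_i$ is pointwise nonnegative, so the extension is a weak subsolution in the interior of $K_{T_i}$. Set
\[U_i:=\{x\in K_{T_i}:f_i(x)<\psi(x)\}.\]
This is an open set containing $A_i$. Finally, let $\mathcal P_i$ be the infimum of $\int|D\zeta|$ over all Lipschitz functions $0\leq\zeta\leq1$ with $\zeta=1$ on $A_i$ and $\zeta=0$ outside $K_{T_i}$.

\begin{lemma}\label{lem-flux}
We have $\int_{U_i}\Delta\psi\to\mathcal P_i$ as $m\to\infty$.
\end{lemma}
\begin{proof}
We drop the index $i$, and put $X=V(Df)$ and $\Lambda=m+T\geq1$. The function $g=T-\Lambda(T-\psi)$ is convex, hence a subsolution. It satisfies $g\leq\psi$ in $K_T$ and $g\leq-m$ on $A$. So $g\leq f\leq\psi$ by \eqref{comp}. It follows that $1\leq|Df|\leq\Lambda$ on $\p K_T$, and there
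\[1\leq X\cdot D\psi\leq1+m^{-2}\Lambda=1+o(1).\]
Let $\Phi$ be the total flux of $X$ out of $A$. We integrate \eqref{obst} and use $\int_{K_T}\Delta\psi=|\p K_T|$. This gives
\[\int_U\Delta\psi=\Phi+o(1).\]
In particular $\Phi$ is bounded. For every competitor $\zeta$ in the definition of $\mathcal P$,
\be\label{test}
\Phi+\int_{\{f=\psi\}}\zeta\Delta\psi=-\int_\M X\cdot D\zeta.
\ee

First take $\zeta=(T-f)/\Lambda$. On $\{f=\psi\}$ it is at most $(T-\min\psi)/\Lambda=o(1)$. Since $X\cdot Df\geq|Df|-1$, we get
\[\Phi\geq\frac1\Lambda\int_\M|Df|-o(1)\geq\mathcal P-o(1).\]
This also shows that $\int|Df|=O(m)$. Therefore
\[\int_\M(|X|-1)^+\leq m^{-2}\int_\M|Df|\to0.\]
For any fixed competitor $\zeta$, \eqref{test} now gives $\Phi\leq\int|D\zeta|+o(1)$. Hence $\Phi\to\mathcal P$.
\end{proof}

\begin{lemma}\label{lem-cap}
We have $\mathcal P_2-\mathcal P_1\leq\int_{A_2\setminus A_1}(\Delta d)^+$.
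\end{lemma}
\begin{proof}
Let $\zeta$ be a competitor for $\mathcal P_1$. For $0<s<\delta$, the function
\[1-(1-\zeta)\min\{1,(d-2\delta)^+/s\}\]
is a competitor for $\mathcal P_2$. Letting $s\to0$ gives
\[\mathcal P_2\leq\int_{\R^{n+1}\setminus A_2}|D\zeta|+\int_{\p A_2}(1-\zeta).\]
Since $\zeta=1$ on $\p A_1$, the divergence theorem yields
\[\int_{\p A_2}(1-\zeta)=\int_{A_2\setminus A_1}\dv\big((1-\zeta)Dd\big)\leq\int_{A_2\setminus A_1}\big(|D\zeta|+(\Delta d)^+\big).\]
We add these and take the infimum over $\zeta$.
\end{proof}

\subsection{Comparison of the two rings}
\begin{proof}[Proof of Proposition \ref{prop1}]
Let $|y|\leq\delta$. Then $K_{T_1}+y\subset K_{T_2}$ and $A_1+y\subset A_2$. So $f_2(\cdot+y)-|y|$ is a subsolution in the interior of $K_{T_1}$, and it is at most $-m$ on $A_1$. It lies below $\psi$ because $\psi$ is $1$-Lipschitz. By \eqref{comp},
\be\label{shift}
f_1(x)\geq f_2(x+y)-|y|\qquad\mbox{for }x\in K_{T_1},\ |y|\leq\delta.
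\ee
Taking $y=0$ shows that $U_1\subset U_2$.

Fix a direction $\xi$ for which the ray $x(\xi,t)$ is defined. The ray starts on $\Sigma$, so it stays in $A_2\subset U_2$ for $t\leq t(\xi)+2\delta$. Let $\hat t$ be the first time at which it leaves $U_2$. Then $t(\xi)+2\delta<\hat t\leq T_2$, and $f_2=\psi$ at $x(\xi,\hat t)$.

We claim that
\be\label{seg}
x(\xi,t)\in U_2\setminus U_1\qquad\mbox{for }\hat t-\delta\leq t<\hat t.
\ee
Such a point $x$ lies in $U_2$ by the choice of $\hat t$. If $x\notin K_{T_1}$, it is not in $U_1$. Otherwise we apply \eqref{shift} with $y=(\hat t-t)\xi$. By \eqref{same},
\[f_1(x)\geq\psi(x(\xi,\hat t))-(\hat t-t)=t=\psi(x).\]
So $x\notin U_1$, and \eqref{seg} is proved.

Lemma \ref{lem-ray} with $B=U_2\setminus U_1$ now gives
\[\delta\int_{\mS^n}\s_{n-1}(R_\xi)\,d\xi\leq\int_{U_2}\Delta\psi-\int_{U_1}\Delta\psi.\]
We let $m\to\infty$ and use Lemmas \ref{lem-flux} and \ref{lem-cap} to obtain
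\[\int_{\mS^n}\s_{n-1}(R_\xi)\,d\xi\leq\frac1\delta\int_{\{\delta<d\leq2\delta\}}(\Delta d)^+.\]
The left-hand side does not depend on $\delta$. The right-hand side tends to $\int_\Sigma H^+$ as $\delta\to0$.
\end{proof}

\subsection{A linear equation on the hypersurface}
\begin{proof}[Proof of Proposition \ref{prop2}]
The tensor $\tilde h=(1-\eta)h+\eta I$ satisfies the Codazzi equation, and its eigenvalues lie in $\Gamma_j$. Hence the Newton tensor $N=\frac nj\,\p E_j(\tilde h)/\p\tilde h$ is positive definite and divergence free. Expanding in $\eta$, we find
\[E_{j-1}(\tilde h)=e,\qquad\tr(Nh)=nb,\qquad E_j(\tilde h)=(1-\eta)b+\eta e.\]
By Lemma \ref{lem-det}, $\det N\geq e^{n-j}((1-\eta)b+\eta e)^{j-1}$. The last bracket is at least $b^{1-\eta}e^\eta$, and it is also at least $\eta e$. Using one bound for each case in the definition of $\omega$, we get
\be\label{om}
\omega^n\leq\max\{b,\eta\omega\}\det N.
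\ee

Let $c=\av b/\av\omega$. It is positive because $\Sigma$ has a point where $h>0$. Suppose that $c<1$. The function $\tau=c\omega$ is positive and H\"older continuous, and $\av\tau=\av b$. As $\Sigma$ is connected, there is $\phi\in C^2(\Sigma)$ with
\[\tr(N\nabla^2\phi)=\dv(N\nabla\phi)=n(\tau-b).\]
Given $\xi$ in the unit ball, let $p\in\Sigma$ minimize $\phi(p)-p\cdot\xi$. Then $\xi=\nabla\phi(p)+y\nu(p)$ with $|y|\leq1$, and $\nabla^2\phi+yh\geq0$ at $p$. At such a pair $(p,y)$ we have $\tau-(1-y)b\geq0$, and the map $(p,y)\mapsto\nabla\phi+y\nu$ has Jacobian
\[0\leq\det(\nabla^2\phi+yh)\leq\frac{(\tau-(1-y)b)^n}{\det N}.\]
Since $2\eta(n+1)=1$, we have
\[(n+1)\int_{-1}^1\big((\tau-(1-y)b)^+\big)^n\,dy\leq\frac{\tau^{n+1}}{\max\{b,\eta\tau\}}\leq\frac{c^n\omega^{n+1}}{\max\{b,\eta\omega\}}.\]
The unit ball has volume $|\mS^n|/(n+1)$. So the area formula and \eqref{om} give
\[1\leq c^n\av\omega=c^{n-1}\av b<1.\]
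This contradiction shows that $c\geq1$.
\end{proof}

\end{document}
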